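\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ang}{\mathrm{ang}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle#1\rangle}
\title[Maz'ya's Weighted Hessian--Gradient Inequality]{Exact Constants and the Symmetry Transition in\\Maz'ya's Weighted Hessian--Gradient Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $C(p,\gamma)$ be the best constant in
\[
\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x\le C(p,\gamma)\int_{\R^2}|D^2\psi|_{\mathrm F}^p|x|^{p\gamma}\dd x,
\]
and let $a=\gamma-1+2/p$. For every $p\ge2$ we find the exact symmetry transition on the half-line $a<0$: the radial value $(1+a^2)^{-p/2}$ is sharp if and only if $a$ is at most the negative root of an explicit quartic. On the positive side we show that the transition has order $p^{1/4}$ as $p\to\infty$. For $1<p<\infty$ and small $a\ne0$, we prove that $C(p,\gamma)$ equals the constant of a one-dimensional angular problem, and that $|a|^pC(p,\gamma)$ is real analytic across $a=0$. This angular reduction fails for $a\ge1$ and large $p$.
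\end{abstract}
\maketitle

\section{Introduction and main results}
Fix $1\le p<\infty$ and $\gamma\in\R$, and set
\[
a=\gamma-1+\frac2p,\qquad \beta=1-a,\qquad B=1+a^2,\qquad q=p-2.
\]
We write $C(p,\gamma)$ for the least constant such that
\[
\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x\le C(p,\gamma)\int_{\R^2}|D^2\psi|_{\mathrm F}^p|x|^{p\gamma}\dd x
\]
for all real $\psi\in C_c^\infty(\R^2)$ with both integrals finite, where $|\cdot|_{\mathrm F}$ is the Frobenius norm. We put $\Lambda_p(a)=C(p,\gamma)^{-1}$. Maz'ya \cite[Section~3.11]{M} asked for this constant when $a\neq0$.

Two families of tests bound $\Lambda_p(a)$ from above. Radial tests give $B^{p/2}$, and we speak of \emph{symmetry breaking} when $\Lambda_p(a)<B^{p/2}$. Long cutoffs of $r^\beta\Phi(\theta)$ give the angular constant
\begin{equation}\label{eq:ang}
\Lambda_p^{\ang}(a)=\inf_{\Phi\in C^\infty(S^1)}
\frac{\int_0^{2\pi}\bigl(a^2\beta^2\Phi^2+2a^2\Phi'^2+(\Phi''+\beta\Phi)^2\bigr)^{p/2}\dd\theta}
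{\int_0^{2\pi}\bigl(\beta^2\Phi^2+\Phi'^2\bigr)^{p/2}\dd\theta},
\end{equation}
where profiles with zero denominator are excluded.

Costin and Maz'ya \cite{CM} solved the case $p=2$; see also Hamamoto and Takahashi \cite{HT}. Their result reads $\Lambda_2(a)=\min\{B,\,a^2(3+\beta^2)/(1+\beta^2)\}$, with transitions at $a=-1\pm\sqrt3$. For $p\ne2$, the closest work is that of Shaimerdenov and Yessirkegenov \cite{SY} and of Das \cite{D}. Both papers compute the radial constant and prove $\Lambda_p(a)\sim2^{p/2}|a|^p$ as $a\to0$, the latter with error $O_p(|a|^{p+1})$. Both show that symmetry is broken when
\begin{equation}\label{eq:F}
F_p(a):=\beta^2-2p\beta+1+\frac{p-2}{B}
\end{equation}
is negative, and both give sufficient conditions for radial sharpness. For $p>2$, the best of these conditions are $a\le-A_p^-$ and $a\ge E_p^+$ \cite[Theorem~1.2]{D}, where
\[
A_p^-\sim(1+\sqrt2)p,\qquad E_p^+=\sqrt{2p^2+8}-p-1\sim(\sqrt2-1)p .
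\]
For $p\ne2$, both papers leave open every transition point, and also the value of the constant wherever $a\ne0$ and symmetry is broken.

We first replace the critical asymptotic by an exact identity.

\begin{theorem}\label{thm:critical}
Let $1<p<\infty$. There are $a_0=a_0(p)>0$ and a real-analytic function $\lambda_p$ on $(-a_0,a_0)$ such that
\[
\Lambda_p(a)=\Lambda_p^{\ang}(a)=|a|^p\lambda_p(a)\qquad(0<|a|<a_0).
\]
The infimum \eqref{eq:ang} is attained for these $a$, and
\begin{equation}\label{eq:taylor}
\lambda_p(a)=2^{p/2}\Bigl(1+\frac p4\,a+\frac p{32}\bigl(4-p+\sqrt{2p}\bigr)a^2+O_p(|a|^3)\Bigr).
\end{equation}
\end{theorem}

The number $\lambda_p(a)$ is the eigenvalue of the periodic system \eqref{eq:ode} below. Convexity on each angular circle gives the leading term in \cite{SY,D}. We add a Bellman function that makes the estimate on each circle exact.

Our principal result closes the gap between instability and radial sharpness for $a<0$ and all $p\ge2$.

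\begin{theorem}\label{thm:negative}
Let $p\ge2$. The quartic
\[
BF_p(a)=a(a-1)(a^2-a+2)+p(2a^3-2a^2+2a-1)
\]
has exactly one negative root $a_p$, and for $a<0$,
\[
C(p,\gamma)=B^{-p/2}\quad\text{if and only if}\quad a\le a_p .
\]
The restriction $p\ge2$ is necessary. For $1\le p<2$, symmetry is broken whenever $1<\beta\le p+\sqrt{p^2-p+1}$, and $F_p(a)>0$ at the upper endpoint.
\end{theorem}

Here $a_2=-1-\sqrt3$ and $a_p=1-2p+O(1/p)$. At $p=4$ the transition is at $a_4=-6.867\ldots$, while the ray in \cite{D} starts near $-8.54$. For the Caffarelli--Kohn--Nirenberg inequalities, sharpness of the linear instability curve of \cite{FS} was proved by Dolbeault, Esteban and Loss \cite{DEL}; see \cite{FLZ} for general $p$. Our method is different from theirs. It combines Wirtinger's inequality on a folded cone with Young's inequality for a nonlocal weight.

On the positive side, \cite{SY,D} show by examples that $F_p\ge0$ does not imply radial sharpness. We determine the order of the transition there.

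\begin{theorem}\label{thm:positive}
There is an absolute constant $K$ with the following properties for $p\ge2$ and $a\ge1$.
\begin{enumerate}
\item[(i)] If $a^4\ge Kp$, then $C(p,\gamma)=B^{-p/2}$.
\item[(ii)] If $p\ge Ka^4$, then $\Lambda_p(a)<B^{p/2}\le\Lambda_p^{\ang}(a)$.
\end{enumerate}
\end{theorem}

Part (i) lowers the known threshold from order $p$ to order $p^{1/4}$, and part (ii) shows that this order is optimal. It is asked in \cite[Section~7]{D} whether angular profiles determine the constant. By Theorems~\ref{thm:critical} and~\ref{thm:positive}, they do so near the critical line but not in general.

Section~\ref{sec:cyl} recalls the cylinder formulation. Sections~\ref{sec:crit}, \ref{sec:neg} and~\ref{sec:pos} prove the three theorems in turn, and Section~\ref{sec:rem} lists what remains open. Two elementary calculations are deferred to the Appendix. Auxiliary symbols are local to the proof or section in which they are defined.

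\section{Reduction to the cylinder}\label{sec:cyl}
Let $t=\log r$, and let $e_r=(\cos\theta,\sin\theta)$ and $e_\theta=(-\sin\theta,\cos\theta)$. Write $\nabla\psi=e^{-at}G$ with $G=ve_r+we_\theta$. A smooth pair $(v,w)$ on $\R\times S^1$ is \emph{compatible} if
\[
w_t-v_\theta+\beta w=0 .
\]
For such a pair put $\rho=|G|$ and
\[
Q=\bigl(v_t-av,\ \sqrt2(v_\theta-w),\ w_\theta+v\bigr),\qquad I=\int\rho^p,\qquad J=\int|Q|^p .
\]
Then $|Q|^2=|G_t-aG|^2+|G_\theta|^2$. Unmarked integrals are taken with respect to $\dd t\dd\theta$, and $\av{\cdot}$ denotes the mean over $S^1$. Every smooth $\phi$ gives the compatible pair $P_a\phi=(\phi_t+\beta\phi,\phi_\theta)$. The choice $\phi=\Phi(\theta)$ leads to the quotient in \eqref{eq:ang}.

We use the following facts from \cite[Propositions~2.2, 2.7 and 4.3, Lemma~2.5, Theorem~5.5]{D}.

\begin{proposition}\label{prop:known}
Let $1\le p<\infty$ and $a\in\R$.
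\begin{enumerate}
\item[(i)] $\Lambda_p(a)=\inf J/I$ over nonzero compactly supported compatible pairs.
\item[(ii)] $\Lambda_p(a)\le\min\{B^{p/2},\Lambda_p^{\ang}(a)\}$.
\item[(iii)] If $F_p(a)<0$, then $\Lambda_p(a)<B^{p/2}$.
\item[(iv)] If $p\ge2$ and $a\ge E_p^+$, then $\Lambda_p(a)=B^{p/2}$.
\end{enumerate}
\end{proposition}

As in \cite[Section~4]{D}, we also use amplitude and phase. On $\{\rho>0\}$ write $v+iw=\rho e^{i\alpha}$, with $\alpha$ defined modulo $2\pi$, and put $\ell=\log\rho$, $c=\cos\alpha$, $s=\sin\alpha$. Then
\begin{equation}\label{eq:polar}
|Q|^2=\rho^2\bigl[(\ell_t-a)^2+\alpha_t^2+\ell_\theta^2+(1+\alpha_\theta)^2\bigr],
\end{equation}
and compatibility becomes
\begin{equation}\label{eq:comp}
c\,\ell_\theta-s\,\alpha_\theta=c\,\alpha_t+s(\beta+\ell_t).
\end{equation}
We shall differentiate expressions $\rho^mh(\alpha)$, where $m\ge1$ and $h$ is periodic, Lipschitz and piecewise $C^1$. They are locally Lipschitz functions of $(v,w)$. The gradient of a Lipschitz function vanishes almost everywhere on each of its level sets. Hence the chain rule and integration by parts apply, with the derivatives set equal to zero on $\{\rho=0\}$.

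\section{The exact constant near the critical line}\label{sec:crit}
In this section $1<p<\infty$, and $\|\cdot\|_p$ is the norm for the normalized measure on $S^1$. For $a\ne0$ and a compatible field $G$, define a matrix field $S$ by
\begin{equation}\label{eq:S}
G_t=a(G-Se_r),\qquad G_\theta=-aSe_\theta .
\end{equation}
Compatibility says that $S$ is symmetric, and $|Q|=|a||S|$. Subscripts $rr$, $r\theta$, $\theta\theta$ denote entries in the frame $(e_r,e_\theta)$. We write $e_1,e_2$ for the standard basis and put $\mathsf R=\operatorname{diag}(1,-1)$.

\subsection{A stationary profile}
\begin{lemma}\label{lem:profile}
For small $|a|$ there are a number $\lambda$, vector fields $G_*,\Gamma_*$ and a symmetric matrix field $S_*$ on $S^1$, all real analytic in $(\theta,a)$, with the following properties.
\begin{enumerate}
\item[(i)] $S_*e_r=G_*$, $G_*'=-aS_*e_\theta$ and $\av{G_*}=e_1$.
\item[(ii)] $G_*(-\theta)=\mathsf RG_*(\theta)$ and $\Gamma_*(-\theta)=\mathsf R\Gamma_*(\theta)$.
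\item[(iii)] At $a=0$, one has $\lambda=2^{p/2}$, $G_*=e_1$, $(S_*)_{\theta\theta}=\cos\theta$ and $|S_*|^2=2$.
\item[(iv)] If $a\ne0$, $Z$ is symmetric and $H'=-aZe_\theta$ on $S^1$, then
\begin{equation}\label{eq:EL}
\av{|S_*|^qS_*:Z}-\lambda\av{|G_*|^qG_*\cdot H}+\av{\Gamma_*\cdot(H-Ze_r)}=0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\theta$ and vectors $G\ne0$ and $\Xi$, define a symmetric matrix $S$ by
\[
Se_r=G,\qquad |S|^qS_{\theta\theta}=\Xi\cdot e_\theta .
\]
The left side of the second equation has positive derivative in $S_{\theta\theta}$ and takes all real values, because $p>1$. Thus $S$ is well defined and real analytic in $(\theta,G,\Xi)$. Put
\[
\Gamma=|S|^qS_{rr}\,e_r+\bigl(2|S|^qS_{r\theta}-\Xi\cdot e_r\bigr)e_\theta .
\]
Then, for every symmetric $Z$,
\begin{equation}\label{eq:pair}
|S|^qS:Z=\Gamma\cdot Ze_r+\Xi\cdot Ze_\theta .
\end{equation}
Consider the system
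\begin{equation}\label{eq:ode}
G'=-aSe_\theta,\qquad \Xi'=a\bigl(\lambda|G|^qG-\Gamma\bigr),
\end{equation}
with $G(0)=e_1$ and $\Xi(0)=\xi e_2$. We choose $(\xi,\lambda)$ so that
\begin{equation}\label{eq:shoot}
\int_0^\pi Se_\theta\cdot e_2\dd\theta=0,\qquad \int_0^\pi\bigl(\lambda|G|^qG-\Gamma\bigr)\cdot e_1\dd\theta=0 .
\end{equation}
At $a=0$, the fields $G$ and $\Xi$ are constant. For $\xi=2^{p/2-1}$ we find
\[
S_{rr}=S_{\theta\theta}=\cos\theta,\quad S_{r\theta}=-\sin\theta,\quad
Se_\theta\cdot e_2=\cos2\theta,\quad \Gamma\cdot e_1=\xi(\cos^2\theta+3\sin^2\theta).
\]
So \eqref{eq:shoot} holds with $\lambda=2^{p/2}$. At $a=0$ the first integral is independent of $\lambda$. Its $\xi$-derivative is the integral of $\cos^2\theta$ against a positive function. The second integral has $\lambda$-derivative $\pi$. The analytic implicit function theorem therefore solves \eqref{eq:shoot} for small $a$.

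The system is invariant under $(G,\Xi)(\theta)\mapsto(\mathsf RG(-\theta),-\mathsf R\Xi(-\theta))$, which sends $\Gamma$ to $\mathsf R\Gamma(-\theta)$. By \eqref{eq:shoot}, $G\cdot e_2=\Xi\cdot e_1=0$ at both $0$ and $\pi$. Hence the solution extends by reflection to a $2\pi$-periodic one satisfying (ii). Its mean $\av G$ is a positive multiple of $e_1$, and homogeneity lets us rescale it to $e_1$. Finally,
\[
\av{\Xi\cdot Ze_\theta}=a^{-1}\av{\Xi'\cdot H}=\av{(\lambda|G|^qG-\Gamma)\cdot H},
\]
and \eqref{eq:pair} gives \eqref{eq:EL}.
\end{proof}

Taking $(H,Z)=(G_*,S_*)$ in \eqref{eq:EL} gives
\begin{equation}\label{eq:value}
\|S_*\|_p^p=\lambda\|G_*\|_p^p .
\end{equation}

\subsection{An exact inequality on each circle}
For $G\in L^p(S^1;\R^2)$, write $u=\av G=|u|(\cos\vartheta,\sin\vartheta)$ and $\tilde G=G-u$. Let $\Gamma^\vartheta(\theta)=R_\vartheta\Gamma_*(\theta-\vartheta)$, where $R_\vartheta$ is rotation by $\vartheta$. Fix $\zeta\in C_c^\infty([0,\infty))$ equal to one on $[0,1]$, and define
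\[
\mathcal B(G)=b|u|^p+p\,\zeta\Bigl(\frac{\|\tilde G\|_p^p}{|u|^p}\Bigr)|u|^{p-1}\av{\Gamma^\vartheta\cdot\tilde G},
\qquad b=\av{\Gamma_*}\cdot e_1-(p-1)\av{\Gamma_*\cdot\tilde G_*},
\]
with $\mathcal B=0$ when $u=0$. This functional is positively $p$-homogeneous and invariant under $G\mapsto R_\vartheta G(\cdot-\vartheta)$. Its second term is supported where $\|\tilde G\|_p\le C|u|$. It follows that $\mathcal B$ is $C^1$ on $L^p$ and that, uniformly for small $a$,
\begin{equation}\label{eq:DB}
|D\mathcal B(G)[H]|\le C\|G\|_p^{p-1}\|H\|_p .
\end{equation}
If $u=e_1$, $\|\tilde G\|_p<1$ and $\av H=(h_1,h_2)$, then
\[
\tfrac1pD\mathcal B(G)[H]=bh_1+\av{\Gamma_*\cdot\tilde H}+(p-1)h_1\av{\Gamma_*\cdot\tilde G}
+h_2\,\partial_\vartheta\av{\Gamma^\vartheta\cdot\tilde G}\big|_{\vartheta=0}.
\]
By Lemma~\ref{lem:profile}(ii), $\av{\Gamma_*}\cdot e_2=0$ and $\av{\Gamma^\vartheta\cdot\tilde G_*}$ is even in $\vartheta$. The choice of $b$ therefore gives, for such $G$,
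\begin{equation}\label{eq:DB2}
D\mathcal B(G)[H]=p\av{\Gamma_*\cdot H}+O\bigl(\|G-G_*\|_\infty\|H\|_1\bigr).
\end{equation}

\begin{lemma}\label{lem:slice}
Let $a\ne0$ be sufficiently small. If $G$ and $S$ are smooth on $S^1$, $S$ is symmetric and $G'=-aSe_\theta$, then
\[
\mathcal L:=\|S\|_p^p-\lambda\|G\|_p^p+D\mathcal B(G)[G-Se_r]\ge0 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:DB}, there is $R$, independent of $a$, such that $\mathcal L\ge0$ whenever $\|S\|_p\ge R\|G\|_p$. So assume $\|S\|_p<R\|G\|_p$. Since $\|\tilde G\|_\infty\le2\pi|a|\|S\|_1$, we get $\|S\|_p<2R|u|$ for small $a$. After a rotation and a scaling, $u=e_1$. For small $a$, both $G$ and $G_*$ then stay within $1/2$ of $e_1$, and $1\le|S_*|\le2$.

Put $H=G-G_*$, $Z=S-S_*$ and $d=\|Z\|_1\le2R+2$. Since $\av H=0$, we have $\|H\|_\infty\le2\pi|a|d$. Strict convexity gives $c_p>0$ such that, pointwise,
\[
|S|^p\ge|S_*|^p+p|S_*|^qS_*:Z+c_p\frac{|Z|^2}{1+|Z|}.
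\]
By Jensen's inequality, the mean of the last term is at least $c_pd^2/(1+d)$. Also
\[
\|G\|_p^p=\|G_*\|_p^p+p\av{|G_*|^qG_*\cdot H}+O(a^2d^2).
\]
Finally, $G-Se_r=H-Ze_r$, so \eqref{eq:DB2} gives
\[
D\mathcal B(G)[G-Se_r]=p\av{\Gamma_*\cdot(H-Ze_r)}+O(|a|d^2).
\]
In $\mathcal L$, the constant terms cancel by \eqref{eq:value} and the linear terms cancel by \eqref{eq:EL}. Hence
\[
\mathcal L\ge\Bigl(\frac{c_p}{2R+3}-C|a|\Bigr)d^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of the angular reduction}
\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $G$ be a compactly supported compatible field. By \eqref{eq:S},
\[
\frac{\mathrm d}{\mathrm dt}\mathcal B(G(t,\cdot))=a\,D\mathcal B(G)[G-Se_r].
\]
Integrating Lemma~\ref{lem:slice} in $t$ gives $J\ge|a|^p\lambda I$. Thus $\Lambda_p(a)\ge|a|^p\lambda$.

Conversely, $G_*$ is a $t$-independent solution of \eqref{eq:S}. Its polar components satisfy $v'=\beta w$, so they equal $P_a\Phi_a$ for $\Phi_a=v/\beta$. By \eqref{eq:value}, the quotient of $\Phi_a$ in \eqref{eq:ang} is $|a|^p\lambda$. Proposition~\ref{prop:known}(ii) now proves both equalities, with $\lambda_p(a)=\lambda$. The coefficients in \eqref{eq:taylor} are computed in Appendix~\ref{app:taylor}.
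\end{proof}

\section{The exact transition for negative $a$}\label{sec:neg}
Let $p\ge2$ and $a<0$, and suppose that $F_p(a)\ge0$. Since
\[
F_p(a)=\beta^2-4\beta+1-q(2\beta-1/B),
\]
we have $\beta\ge2+\sqrt3$. Also $p(2\beta-1)\le\beta^2$ by \eqref{eq:F}. Therefore
\begin{equation}\label{eq:range}
\beta B\ge16+9\sqrt3>31,\qquad p\le\tfrac35\beta .
\end{equation}
At every such point, $\partial_\beta F_p=2(\beta-p)-2q|a|/B^2>0$. Moreover, $F_p(0)<0$ and $F_p(a)\to\infty$ as $a\to-\infty$. Hence $F_p$ has exactly one negative zero $a_p$, and for $a<0$ the condition $F_p(a)\ge0$ is equivalent to $a\le a_p$.

The main task is to prove $J\ge B^{p/2}I$ for $p>2$ and $a\le a_p$. Young's inequality with the weight $\rho^q$, which is the Jensen argument of \cite[Section~4.1]{D}, loses the term $q/B$ in \eqref{eq:F}. We recover it by moving a small part of the weight onto an angular mean of $\rho$.

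\subsection{An inequality on the circle}
The next lemma controls the cost of this change. It is related to the sharp interpolation inequalities on the circle, for which see \cite{DEKL}. We give a direct proof.

\begin{lemma}\label{lem:circle}
Let $u\ge0$ be Lipschitz on $S^1$, with $\av{u^2}=1$, and let $|\tau|\le1/30$. Then
\[
\av{(u^{1+\tau}\log u)^2}\le\av{u'^2}.
\]
\end{lemma}
\begin{proof}
Let $z$ be any real Lipschitz function on $S^1$, and let $h$ be the mean-zero primitive of $z^2-\av{z^2}$. Since $\av{h'h^2}=0$, Wirtinger's inequality gives
\[
\av{z^2h^2}=\av{z^2}\av{h^2}\le\av{z^2}\av{h'^2}.
\]
Also $\av{h'^2}=-2\av{hzz'}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:var}
\av{z^4}-\av{z^2}^2=\av{h'^2}\le4\av{z^2}\av{z'^2}.
\end{equation}

Put $d=u-1$, $g=1+2\tau$, $\tau_+=\max\{\tau,0\}$ and $m_j=\av{d^j}$. Then $m_1=-m_2/2$, $m_2\le2$ and $m_2^2\le m_4$. We use the elementary bounds
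\[
u\log^2u\le d^2,\qquad u^g\le1+gd+2\tau_+d^2 .
\]
The second follows from concavity when $\tau\le0$, and from $u^g\le(2-g)u+(g-1)u^2$ when $\tau>0$. They give
\[
\av{(u^{1+\tau}\log u)^2}\le P:=m_2+gm_3+2\tau_+m_4 .
\]
Apply \eqref{eq:var} to $z=1+gd$. Here $z^2=1+2g(d+gd^2/2)$ and $\av{d+gd^2/2}=\tau m_2$. Dividing by $4g^2$ and using $m_2^2\le m_4$, we obtain
\[
P+\bigl(\tfrac14-|\tau|\bigr)m_4\le(1+2g\tau m_2)\av{u'^2}.
\]
This proves the lemma when $\tau\le0$. If $\tau>0$, then $|m_3|\le\sqrt{m_2m_4}$ gives
\[
m_2P\le(1+\sqrt2\,g+4\tau)m_4\le3m_4 .
\]
Since $6g\tau\le\frac14-\tau$, the left side of the preceding estimate is at least $(1+2g\tau m_2)P$. Hence $P\le\av{u'^2}$.
\end{proof}

\subsection{Folding the cone}
For $p>2$ and $a\le a_p$, put
\[
\eta=\frac1{\beta B},\qquad \sigma=p-q\eta,\qquad \kappa=\frac{q\eta}\beta,\qquad
\delta=\sqrt{1-\kappa},\qquad n=\frac\sigma{2\delta}.
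\]
Then $2<\sigma\le2n$, and substitution gives
\[
(\delta\beta)^2-4n\,\delta\beta+1=F_p(a)\ge0 .
\]
Let $N=\sqrt{4n^2-1}$, and let $\nu=2n+N$ be the larger root of $x^2-4nx+1$. Since $\delta\beta>1$ and $n>1$,
\begin{equation}\label{eq:nu}
\delta\beta\ge\nu,\qquad \nu^2-1=2\nu N,\qquad \nu\ge2N,\qquad \frac{\nu^2}{4N^2}\le\frac{(1+2/\sqrt3)^2}4<\frac65 .
\end{equation}
By \eqref{eq:range}, we have $n-\sigma/2\le\sigma\kappa/2\le q\eta/2$ and $n-1\ge q(1-\eta)/2\ge15q\eta$. Therefore
\begin{equation}\label{eq:eps}
\varepsilon:=\frac{q\eta}2+n-\frac\sigma2\le\frac{n-1}{15}.
\end{equation}

Let $\omega$ be the continuous odd function determined by
\[
\omega(\alpha)=\min\{n\alpha,\pi/2\}\quad(0\le\alpha\le\pi/2),\qquad \omega(\alpha+\pi)=\omega(\alpha)+\pi .
\]
Put $\chi=\omega'/n\in\{0,1\}$ and $y=n^{-1}\sin\omega$. For $|\alpha|<\pi/2$, define
\[
k(\alpha)=\cos^\sigma\alpha\int_0^\alpha\frac{\mathrm dx}{\cos^\sigma x},\qquad T=k\tan\alpha .
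\]
Then $k'=1-\sigma T$, and $T\to1/(\sigma-1)$ as $\alpha\to\pm\pi/2$. So $k$ extends to a $\pi$-periodic $C^1$ function, and $T$ and $k/c$ extend continuously. The following estimates are verified in Appendix~\ref{app:k}.

\begin{lemma}\label{lem:k}
Let $\mathcal C=(k-yy')^2+(T-ny^2)^2$. Then $y^2\le T\le s^2$ everywhere. Where $\chi=1$,
\[
\mathcal C\le3(T-y^2),\qquad (n-1)^2y^4\le3(T-y^2).
\]
Where $\chi=0$, one has $y^2=n^{-2}$ and $\mathcal C\le2T$.
\end{lemma}

For a compactly supported compatible pair, set
\[
M(t)=\av{\rho^\sigma}^{1/\sigma},\qquad \mathrm d\mu=M^{q\eta}\rho^\sigma\dd t\dd\theta .
\]

\begin{proposition}\label{prop:quad}
If $p>2$ and $a\le a_p$, then
\[
\int\Bigl(\frac{|Q|^2}{\rho^2}-B\Bigr)\dd\mu\ge\kappa\int\ell_\theta^2\dd\mu .
\]
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the difference of the two sides, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Since $\int\ell_t\dd\mu=2\pi\int M^{p-1}M'\dd t=0$, formula \eqref{eq:polar} gives
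\[
\mathcal E=\int\bigl(\ell_t^2+\alpha_t^2+\delta^2\ell_\theta^2+\alpha_\theta^2+2\alpha_\theta\bigr)\dd\mu .
\]

We first treat the angular derivatives, following Hurwitz's proof of the isoperimetric inequality. Put $X+iY=\rho^{\sigma/2}e^{i\omega(\alpha)}$. Where $\chi=0$, we have $X=0$ and hence $X_\theta=0$ almost everywhere. Wirtinger's inequality and $\av Y=\av{Y-X_\theta/\nu}$ give
\[
\av{Y_\theta^2}\ge\av{Y^2-(Y-X_\theta/\nu)^2}\ge\av{\chi\,[Y^2-(\nu Y-X_\theta)^2]},
\]
where the last step uses $\nu\ge1$. That is,
\[
\av{X_\theta^2+Y_\theta^2}\ge\nu\av{YX_\theta-XY_\theta}-(\nu^2-1)\av{\chi Y^2}.
\]
Now
\[
X_\theta^2+Y_\theta^2=n^2\rho^\sigma(\delta^2\ell_\theta^2+\chi\alpha_\theta^2),\qquad
YX_\theta-XY_\theta=-n\rho^\sigma\chi\alpha_\theta,\qquad Y^2=n^2\rho^\sigma y^2 .
\]
Multiply by $n^{-2}M^{q\eta}$ and integrate in $t$. Since $2-\nu/n=-N/n$, we obtain
\begin{equation}\label{eq:E1}
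\mathcal E\ge\int\Bigl[\ell_t^2+\alpha_t^2-\frac Nn\alpha_\theta-2\nu N\chi y^2
+(1-\chi)\Bigl(\alpha_\theta^2+\frac\nu n\alpha_\theta\Bigr)\Bigr]\dd\mu .
\end{equation}

Next we use compatibility. Integrating $M^{q\eta}\partial_\theta(\rho^\sigma k)$ gives $\int(\sigma k\ell_\theta+k'\alpha_\theta)\dd\mu=0$. Combine this with $k'=1-\sigma T$ and with \eqref{eq:comp} multiplied by $\sigma k/c$. The result is
\[
-\int\alpha_\theta\dd\mu=\sigma\int(k\alpha_t+T\ell_t+\beta T)\dd\mu .
\]
Insert this into \eqref{eq:E1}. Using $\sigma/n=2\delta$, $\delta\beta\ge\nu$ and $T\ge0$, we get
\begin{equation}\label{eq:E2}
\mathcal E\ge\int\Bigl[\ell_t^2+\alpha_t^2+2\delta N(k\alpha_t+T\ell_t)+2\nu N(T-\chi y^2)-(1-\chi)\frac{\nu^2}{4n^2}\Bigr]\dd\mu .
\end{equation}

It remains to handle the axial derivatives. Integrate by parts on each component of $\{M>0\}$. The boundary terms are $O(M^p)$ and vanish, so
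\[
\int\Bigl(yy'\alpha_t+\frac\sigma2y^2\ell_t\Bigr)\dd\mu
=\frac12\int M^{q\eta}\partial_t(\rho^\sigma y^2)
=-\frac{q\eta}2\int\frac{M'}M\,y^2\dd\mu .
\]
Since $M'/M=\av{\rho^\sigma\ell_t}/\av{\rho^\sigma}$, we have $\|M'/M\|\le\|\ell_t\|$. The last expression is thus at most $\frac12q\eta\|y^2\|\|\ell_t\|$ in absolute value. Subtracting $yy'\alpha_t+ny^2\ell_t$ from $k\alpha_t+T\ell_t$, we find
\[
\Bigl|\int(k\alpha_t+T\ell_t)\dd\mu\Bigr|
\le\bigl(\|\mathcal C^{1/2}\|+\varepsilon\|y^2\|\bigr)\bigl(\|\ell_t\|^2+\|\alpha_t\|^2\bigr)^{1/2}.
\]
So the first three terms in \eqref{eq:E2} contribute at least
\[
-N^2\bigl(\|\mathcal C^{1/2}\|+\varepsilon\|y^2\|\bigr)^2\ge-N^2\int\Bigl(\frac{11}{10}\mathcal C+11\varepsilon^2y^4\Bigr)\dd\mu .
\]
Together with \eqref{eq:nu} and \eqref{eq:eps}, this yields
\[
\mathcal E\ge N^2\int\Bigl[4(T-\chi y^2)-\frac{11}{10}\mathcal C-\frac{(n-1)^2}{10}y^4-\frac{6(1-\chi)}{5n^2}\Bigr]\dd\mu .
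\]
By Lemma~\ref{lem:k}, the bracket is at least $\frac25(T-y^2)$ where $\chi=1$, and at least $\frac12T$ where $\chi=0$. Hence $\mathcal E\ge0$.
\end{proof}

\subsection{Proof of the transition theorem}
\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The case $p=2$ is contained in \cite{CM}. For $p>2$ and $a_p<a<0$, symmetry is broken by Proposition~\ref{prop:known}(iii).

Let $p>2$ and $a\le a_p$, and put $m=M^{q\eta}\rho^{q(1-\eta)}$. Then $\mathrm d\mu=m\rho^2\dd t\dd\theta$. Young's inequality gives
\begin{equation}\label{eq:young}
\frac2p\bigl(B^{-p/2}|Q|^p-\rho^p\bigr)\ge\frac mB\bigl(|Q|^2-B\rho^2\bigr)-\mathcal D,
\qquad \mathcal D=\frac qpm^{p/q}+\frac2p\rho^p-m\rho^2 .
\end{equation}
On a circle with $M>0$, let $f=(\rho/M)^\sigma$, so that $\av f=1$. Then
\[
\mathcal D=M^pf\Bigl[\frac qp(f^{\tau_1}-1)+\frac2p(f^{\tau_2}-1)\Bigr],\qquad
\tau_1=-\frac{2\eta}\sigma,\quad \tau_2=\frac{q\eta}\sigma .
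\]
These exponents satisfy
\[
|\tau_j|\le\frac\eta{1-\eta}\le\frac1{30},\qquad q\tau_1+2\tau_2=0,\qquad
\frac qp\tau_1^2+\frac2p\tau_2^2=\frac{2q\eta^2}{\sigma^2}.
\]
Taylor's formula and Lemma~\ref{lem:circle}, applied to $u=\sqrt f$, give
\[
\av{f(f^{\tau_j}-1-\tau_j\log f)}=\tau_j^2\int_0^1(1-x)\av{f^{1+x\tau_j}\log^2f}\dd x
\le\frac{\tau_j^2\sigma^2}2\av{f\ell_\theta^2}.
\]
The terms linear in $\tau_j$ cancel in $\mathcal D$. Therefore
\[
\int\mathcal D\le q\eta^2\int\ell_\theta^2\dd\mu=\frac\kappa B\int\ell_\theta^2\dd\mu .
\]
Integrating \eqref{eq:young} and applying Proposition~\ref{prop:quad}, we obtain $J\ge B^{p/2}I$. Thus $\Lambda_p(a)=B^{p/2}$.

Finally, let $1\le p<2$ and $\beta>1$, and take $\Phi=\cos\theta$ in \eqref{eq:ang}. Then
\[
\rho^2=\beta^2\cos^2\theta+\sin^2\theta,\qquad
|Q|^2-B\rho^2=(\beta^2-2\beta)\sin^2\theta-(2\beta-1)\cos^2\theta .
\]
Integrating $(\rho^q\sin\theta\cos\theta)'$ and using $q<0$, we get
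\[
\av{\rho^q\cos^2\theta}=\Bigl\langle\rho^q\sin^2\theta\Bigl(1+q\frac{(\beta^2-1)\cos^2\theta}{\rho^2}\Bigr)\Bigr\rangle>(p-1)\av{\rho^q\sin^2\theta}.
\]
By concavity of $x^{p/2}$,
\[
\frac2pB^{-q/2}\av{|Q|^p-B^{p/2}\rho^p}\le\av{\rho^q(|Q|^2-B\rho^2)}<(\beta^2-2p\beta+p-1)\av{\rho^q\sin^2\theta}.
\]
The right side is nonpositive for $1<\beta\le p+\sqrt{p^2-p+1}$, so symmetry is broken there. At the upper endpoint, $F_p(a)=(2-p)(1-1/B)>0$.
\end{proof}

\section{The order of the positive transition}\label{sec:pos}
For $a>0$, the linearization of $|Q|$ at the radial state $(1,0)$ is a damped wave operator. Its characteristics are the spirals $\theta\pm t/\sqrt a=\text{const}$. Both parts of Theorem~\ref{thm:positive} use these curves.

\subsection{A calibration along spirals}
We use homogeneous fluxes, as in \cite[Section~4.2]{D}, but adapt them to one family of spirals and then average over a reflection.

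\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(i)}]
Since $E_p^+\le p$, Proposition~\ref{prop:known}(iv) lets us assume $a\le p\le a^4/K$. In particular, $a^3\ge K$. We shall choose a small absolute constant $\epsilon_0\le1/2$ and then a large $K$. The constants in $O(\cdot)$ are absolute and independent of both choices.

Let $\epsilon=\epsilon_0$ if $p\ge a^2$, and $\epsilon=0$ otherwise. Put $\xi_0=(1/a-\epsilon a/p)^{1/2}$, which lies between $\frac12a^{-1/2}$ and $a^{-1/2}$. Define the functions of $\alpha$
\[
f=\xi_0sc+\epsilon a^{-1/2}\bigl(\sqrt{a^{-3}+s^2}-a^{-3/2}\bigr),\qquad \xi=f',\qquad j=\xi^2+\frac{\xi'}p,
\]
and
\[
h=\frac{s^2}{a^{-3}+s^2},\qquad E=|s|+\epsilon\sqrt h,\qquad \Theta=s^2+\epsilon a^{-2}h .
\]
Differentiation gives
\[
\xi=\xi_0\cos2\alpha+\frac{\epsilon a^{-1/2}sc}{\sqrt{a^{-3}+s^2}},\qquad
\xi'=-4\xi_0sc+\epsilon a\sqrt{1-h}\,(\cos2\alpha-hc^2).
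\]
Using $s^2\le2h$, $p\ge a$ and $\epsilon a/p\le\epsilon/a$, we find
\begin{equation}\label{eq:sizes}
\xi=\xi_0+O(a^{-1/2}E),\qquad j=a^{-1}+O(a^{-1}E),
\end{equation}
and
\begin{equation}\label{eq:gain}
f-\xi sc=-\epsilon a^{-2}\bigl(1-\sqrt{1-h}\bigr)+O(a^{-1/2}s^2)\le-\tfrac12\epsilon a^{-2}h+O(a^{-1/2}s^2).
\end{equation}

For a compactly supported compatible pair, put $\mathcal N=\rho e^{f(\alpha)}$ and $Z=(\ell_t-a,\alpha_t,\ell_\theta,1+\alpha_\theta)$. Integrating $\partial_\theta(\xi\mathcal N^p)-\partial_t(\mathcal N^p)$ gives
\[
\int\mathcal N^p(a+j)=\int\mathcal N^p\,(-1,-\xi,\xi,j)\cdot Z .
\]
By \eqref{eq:polar} and \eqref{eq:comp}, $|Z|=|Q|/\rho$ and $Z\perp(s,c,-c,s)$. The projection of $(-1,-\xi,\xi,j)$ onto this hyperplane has squared length
\[
\Upsilon^2=1+j^2-2\xi(1-j)sc+s^2\bigl(2\xi^2-\tfrac12(1-j)^2\bigr).
\]
Multiplying by $a/B$, we obtain
\begin{equation}\label{eq:flux}
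\int b\,\mathcal N^p\le\int z\,\mathcal N^{p-1}\frac{|Q|}{\sqrt B},\qquad
b=\frac{a(a+j)}B=1+O(a^{-2}E),\qquad z=\frac{ae^f\Upsilon}{\sqrt B}.
\end{equation}

Put $\eta=(a+1)/B\le2/a$. By \eqref{eq:sizes},
\[
\frac{(a+j)^2}B=1+j^2-\frac{(1-aj)^2}B=1+j^2+O(a^{-2}E^2),\qquad
\xi\,\frac{j+j^2}{1+j^2}=\eta\xi_0+O(a^{-3/2}E).
\]
Hence $\log x\le x-1$ and \eqref{eq:gain} give, for large $a$,
\begin{align*}
\log\frac zb&\le f-\xi sc\,\frac{1-j}{1+j^2}-\frac{s^2}5+O(a^{-2}E^2)\\
&\le\eta\xi_0sc-\frac{s^2}5-\frac{\epsilon h}{2a^2}+O\bigl(a^{-1/2}s^2+a^{-2}\epsilon^2h\bigr).
\end{align*}
For $\epsilon_0$ small and $K$ large, it follows that
\[
z\le\bar z:=be^L,\qquad L=\eta\xi_0sc-\frac\Theta{100}.
\]
Since $\Theta\le2$ and $E^2\le2a^2\Theta$, we also have $L^2\le\Theta/2000$ and $(b-1)^2=O(a^{-2}\Theta)$.

Young's inequality in \eqref{eq:flux} gives
\[
B^{-p/2}J\ge\int\mathcal N^p\mathcal F,\qquad \mathcal F=pb-(p-1)\bar z^{\,p/(p-1)}.
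\]
For $1/2\le x\le2$ one has $px-(p-1)x^{p/(p-1)}\ge1-2(x-1)^2$. Also $1-e^L\ge-L-L^2$. As $p\ge a$ is large,
\[
\mathcal F\ge1+pb(1-e^L)-2(\bar z-1)^2\ge1-pL-3p\bigl(L^2+(b-1)^2\bigr)\ge1-\eta X+D,
\]
where $X=p\xi_0sc$ and $D=p\Theta/200$.

We claim that
\begin{equation}\label{eq:half}
\eta|X|-D\le\tfrac12 .
\end{equation}
Indeed, $\eta|X|\le2pa^{-3/2}|s|$. If $\epsilon=0$, then $p<a^2$, and the left side of \eqref{eq:half} is at most $200pa^{-3}\le200/a$. If $\epsilon=\epsilon_0$ and $|s|\le a^{-3/2}$, then $\Theta\ge\epsilon_0as^2/2$, and the left side is at most $400p/(\epsilon_0a^4)\le400/(\epsilon_0K)$. If $\epsilon=\epsilon_0$ and $|s|\ge a^{-3/2}$, then $h\ge1/2$, and the left side is at most $p(200a^{-3}-\epsilon_0a^{-2}/400)$. For large $K$, this proves \eqref{eq:half} in all three cases.

Since $pf\ge X$, we conclude that
\[
B^{-p/2}J\ge\int\rho^pe^X(1-\eta X+D).
\]
The reflection $(v,w)(t,\theta)\mapsto(v,-w)(t,-\theta)$ preserves compatibility and $J$. It reverses the sign of $X$ and fixes $D$. Averaging the two inequalities gives
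\[
B^{-p/2}J\ge\int\rho^p\bigl[(1+D)\cosh X-\eta X\sinh X\bigr].
\]
For $|X|\le2$, we have $X\sinh X\le3(\cosh X-1)$ and $\eta\le1/3$, so the bracket is at least one. For $|X|\ge2$, it is at least $\frac12\cosh2>1$ by \eqref{eq:half}. Thus $J\ge B^{p/2}I$.
\end{proof}

\subsection{Symmetry breaking by crossing spirals}
\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(ii)}]
We first bound the angular constant. For $(v,w)=(\beta\Phi,\Phi')$,
\[
|Q|^2-B\rho^2=(a^2-1)w^2+w'^2+2vw' .
\]
Let $H(v,w)=v\int_0^w(v^2+x^2)^{q/2}\dd x$. Then $wH_v\ge0$. Since $v'=\beta w$ and $\beta\le0$,
\[
\av{\rho^qvw'}=-\beta\av{wH_v}\ge0 .
\]
Convexity of $x^{p/2}$ now gives
\[
\av{|Q|^p-B^{p/2}\rho^p}\ge\frac p2B^{q/2}\av{\rho^q(|Q|^2-B\rho^2)}\ge0 .
\]
Hence $\Lambda_p^{\ang}(a)\ge B^{p/2}$.

To construct a better test, put
\[
\mu=\frac{2a^2-a+1}{2a},\qquad \epsilon=\frac{a+1}{2a^2-a+1},\qquad \tau=-\mu t,\qquad x=\mu\sqrt a\,\theta .
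\]
Then
\[
1\le\mu\le a,\qquad \frac1{2a}\le\epsilon\le1,\qquad \beta=-\mu(1-\epsilon),\qquad B=a\mu(1+\epsilon).
\]
Choose $L\in[1/10,1/5]$ so that $2\pi\mu\sqrt a/L$ is an integer. Fix a smooth $1$-periodic function $\Psi$ with $0\le\Psi\le1$ and $\Psi'\ge-1$, such that $\Psi'=-1$ on $[0,1/2]$. Let
\[
g(z)=\exp\bigl(\tfrac L2\Psi(z/L)\bigr),\qquad k=g+2g' .
\]
Then $1\le g\le e^{1/10}$ and $k\ge0$, and $k$ vanishes on half of each period.

Define $U=g(\tau-x)g(\tau+x)$ and $(V,W)=P_a(U/\mu)$. With $D_\pm=\partial_\tau\pm\partial_x+1$, direct calculation gives
\[
V=\epsilon U-\tfrac12(D_+U+D_-U),\qquad W=\sqrt a\,U_x,\qquad
\frac{BV-aV_t+W_\theta}B=\frac{\epsilon^2U-D_+D_-U}{1+\epsilon}.
\]
Moreover,
\[
D_\pm U=k(\tau\pm x)\,g(\tau\mp x),\qquad D_+D_-U=k(\tau-x)k(\tau+x)\ge0 .
\]
Consequently, $BV-aV_t+W_\theta\le\frac12e^{1/5}\epsilon B\le\frac23\epsilon B$ everywhere. On the set where $k(\tau-x)=k(\tau+x)=0$, we have $V\ge\epsilon$. This set fills at least a quarter of each period cell. Finally, the vector $Q$ of the pair $(V,W)$ has length $O(a^2)$, with an absolute constant.

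Consider $(v,w)=(1+\delta V,\delta W)$, where $\delta=c_0\epsilon/a^2$ and $c_0$ is a small absolute constant. Expanding $|Q|^2$ and using $\sqrt{1+y}\le1+y/2$, we get
\[
\frac{|Q|}{\sqrt B}\le1+\frac23\delta\epsilon+O(\delta^2a^2)\le1+\frac34\delta\epsilon .
\]
On the other hand, $\rho\ge1+\delta\epsilon$ on a quarter of the cell. Since $c_0/(4a^4)\le\delta\epsilon\le1$, the quotient over one cell is at most
\[
4B^{p/2}\Bigl(1-\frac{c_0}{32a^4}\Bigr)^p .
\]
This is smaller than $B^{p/2}$ when $p\ge Ka^4$ and $K$ is large.

Let $\zeta_N(t)$ be cutoffs equal to one on $N$ periods, with two transition layers of fixed shape. The pairs $(\zeta_N,0)+\delta P_a(\zeta_NU/\mu)$ are compatible and compactly supported. Their energies are $N$ times the cell energies, up to bounded errors. Letting $N\to\infty$ proves $\Lambda_p(a)<B^{p/2}$.
\end{proof}

\section{The remaining problem}\label{sec:rem}
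These results do not solve Maz'ya's problem for all parameters. For $p>2$ and $a<0$, the constant is now known when $a\le a_p$ and when $-a_0(p)<a<0$. We do not know whether $\Lambda_p=\Lambda_p^{\ang}$ on the interval between these two sets. Theorem~\ref{thm:positive} shows that this identity cannot hold for all positive $a$.

Lemma~\ref{lem:slice} uses strict convexity, so Theorem~\ref{thm:critical} does not cover $p=1$. The exact transition points also remain open for $1\le p<2$, and for $p>2$ on the positive side. In the latter case we have determined only their order as $p\to\infty$.

\appendix
\section{Elementary verifications}
\subsection{The folding estimates}\label{app:k}
\begin{proof}[Proof of Lemma~\ref{lem:k}]
By symmetry and continuity, it suffices to take $0<\alpha<\pi/2$. Let
\[
\mathcal Mh=h'+\sigma h\tan\alpha=c^\sigma(c^{-\sigma}h)' .
\]
If $h(0)=0$ and $\mathcal Mh\ge0$ on an interval starting at $0$, then $h\ge0$ there. We have $\mathcal Mk=1$ and $\mathcal M(sc)=1+(\sigma-2)s^2\ge1$. Thus $0\le k\le sc$, and so $T\le s^2$.

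Put $k_0=y^2\cot\alpha$. For $\alpha\le\pi/(2n)$, let
\[
\Delta_1=y\cot\alpha-y',\qquad \Delta_2=(n-1)y,\qquad \Omega=\Delta_1^2+\Delta_2^2 .
\]
On this interval $y'^2+n^2y^2=1$. Since $\sigma\le2n$,
\[
1-\mathcal Mk_0=\Delta_1^2+(n^2+1-\sigma)y^2\ge\Omega .
\]
For $\alpha\ge\pi/(2n)$, we have $\mathcal Mk_0=(\sigma-s^{-2})/n^2\le(2n-1)/n^2\le1$. Hence $k\ge k_0$ throughout, that is, $T\ge y^2$. Where $\chi=0$, this gives
\[
\mathcal C=k^2+(T-1/n)^2\le\frac{T^2}{s^2}+\frac1{n^2}\le2T .
\]

Now let $\alpha\le\pi/(2n)$. From $y''=-n^2y$ we obtain
\[
\Delta_1'=-\Delta_1\cot\alpha+(n+1)\Delta_2,\qquad \Delta_2'=\Delta_2\cot\alpha-(n-1)\Delta_1 .
\]
By Cauchy--Schwarz,
\[
\tfrac12\Omega'=(\Delta_2^2-\Delta_1^2)\cot\alpha+2\Delta_1\Delta_2\le\Omega/s .
\]
Therefore $\mathcal M(k\Omega)=\Omega+k\Omega'\le3\Omega\le3\mathcal M(k-k_0)$. It follows that $k\Omega\le3(k-k_0)$, or
\[
T\Omega\le3(T-y^2).
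\]
Expanding the squares gives $T\Omega-\mathcal C=(T-y^2)(1-T/s^2)\ge0$. Also $(n-1)^2y^4\le y^2\Omega\le T\Omega$. These prove the two remaining estimates.
\end{proof}

\subsection{The Taylor coefficients}\label{app:taylor}
The minimizer $\Phi_a$ of Section~\ref{sec:crit} is even and analytic in $a$. By Lemma~\ref{lem:profile}(iii),
\[
\Phi_a''+\Phi_a=a\bigl(\Phi_a-(S_*)_{\theta\theta}\bigr)=O(a^2).
\]
After a scaling, it therefore has the form $\cos\theta+a^2\Psi_a$, where $\Psi_a=\Psi+O(a)$ in $C^2$ and $\Psi_a$ is even and orthogonal to $\cos\theta$.

Consider any profile of this form, and put $d=-(\Psi''+\Psi)$ and $\varpi=1+\frac q2\cos^2\theta>0$. The three components of $-Q/a$ are
\[
\beta\Phi,\qquad \sqrt2\,\Phi',\qquad \cos\theta-a(\Psi_a''+\beta\Psi_a).
\]
Expand the $p$th powers. The products of $\Psi_a$, $\Psi_a'$ and $\Psi_a''$ with first harmonics have mean zero, and we find
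\begin{align*}
2^{-p/2}|a|^{-p}\av{|Q|^p}&=1-\frac p4a+\frac p4\av{\varpi(\cos\theta-d)^2}\,a^2+O(|a|^3),\\
\av{\rho^p}&=1-\frac p2a+\frac{p(3p-2)}{16}a^2+O(|a|^3).
\end{align*}
Since $\Phi_a$ is minimizing, its function $d$ minimizes $\av{\varpi(\cos\theta-d)^2}$ among smooth even functions with $\av{d\cos\theta}=0$. By Cauchy--Schwarz, the minimum is attained when $\cos\theta-d$ is a multiple of $\varpi^{-1}\cos\theta$, and it equals
\[
\frac1{4\av{\varpi^{-1}\cos^2\theta}}=\frac14\Bigl(\frac p2+\sqrt{\frac p2}\Bigr).
\]
Dividing the two expansions gives \eqref{eq:taylor}.

\begin{thebibliography}{9}
\bibitem{CM} O. Costin and V. Maz'ya, \emph{Sharp Hardy--Leray inequality for axisymmetric divergence-free fields}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 523--532.
\bibitem{D} S. Das, \emph{Critical resonance and the radial branch in Maz'ya's weighted Hessian--gradient inequality}, arXiv:2611.09009.
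\bibitem{DEKL} J. Dolbeault, M. J. Esteban, M. Kowalczyk and M. Loss, \emph{Improved interpolation inequalities on the sphere}, arXiv:1309.7931.
\bibitem{DEL} J. Dolbeault, M. J. Esteban and M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. \textbf{206} (2016), 397--440.
\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}, arXiv:2611.38792.
\bibitem{FS} V. Felli and M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations \textbf{191} (2003), 121--142.
\bibitem{HT} N. Hamamoto and F. Takahashi, \emph{Sharp Hardy--Leray and Rellich--Leray inequalities for curl-free vector fields}, arXiv:1808.09614.
\bibitem{M} V. Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory \textbf{90} (2018), Paper No.~25.
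\bibitem{SY} Y. Shaimerdenov and N. Yessirkegenov, \emph{Near-critical asymptotics and radial sharpness for a two-weight Hardy inequality}, arXiv:2611.02328.
\end{thebibliography}
\end{document}
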